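\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}

\title{Free-boundary Hamilton-Jacobi limits of stochastic populations with local competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
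\maketitle

\begin{abstract}
We consider a birth, death and mutation process in $\R^d$ in which neighbouring individuals compete. Mutations have size $\e$, the local carrying capacity is $K$, the growth rate depends on time and trait and may change sign, and the process need not be monotone. When $\e\log K\to\kappa>0$, we prove that the logarithm of the local population size is governed by a Hamilton-Jacobi equation with two free boundaries, one due to saturation and one to extinction. This equation has a unique solution for all but countably many $\kappa$, and the exception cannot be removed. For a positive growth rate there is no exception, and we find the limiting invasion front in every regime $\kappa\in[0,\infty]$, from the Huygens principle to the Fisher-KPP front. The method also proves a conjecture of Maillard, Raoul and Tourniaire. Finally, when a fitness valley stops the front, we show that it is crossed after a time $\exp((D-\kappa+o(1))/\e)$, where $D$ is given by an Agmon distance.
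\end{abstract}

\noindent Keywords: individual-based model, logistic competition, Hamilton-Jacobi equations, free boundary, front propagation, fitness valley.

\section{Introduction}

Hamilton-Jacobi equations are a standard description of two large-scale phenomena in population biology: the invasion of a slowly varying habitat \cite{F85,ES,PS}, and the evolution of a quantitative trait by small mutations \cite{DJMP,BMP}. In both cases one starts from a deterministic equation and writes the density as $e^{u/\e}$. The limit is sensitive to exponentially small densities, even when these stand for much less than one individual. It may therefore predict invasions that a finite population cannot achieve. This is known as the tail problem \cite{PG,MBPS}.

The natural remedy is to pass to the limit directly in a stochastic individual-based model. For discrete traits and rare mutations, this was done in \cite{DM,BCS,CMT}. For small mutations, Hamilton-Jacobi equations were obtained in \cite{CMMT23,J}. Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT26} then showed that local extinction adds a free boundary to the equation. These last three works concern branching processes, in which individuals do not interact.

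For a population regulated by local competition, Maillard, Raoul and Tourniaire \cite{MRT} proved that the large-scale limit $\e\to0$ and the large-population limit $K\to\infty$ do not commute. They conjectured that an intermediate regime appears when $\log K=\kappa/\e$, and proposed a variational formula for it.

Here we derive the Hamilton-Jacobi limit for a general class of models with local competition, in any dimension, and we prove this conjecture. We characterize the limit, including its extinction boundary, by a partial differential equation. We also treat the two extreme regimes of $\e\log K$, and the exponentially long times on which the population escapes from the region allowed by the equation. Competition destroys the branching property and, in general, monotonicity. Our proofs use neither for the general model, and rest on exponential supermartingales.

The model and the results are presented in Sections \ref{s:model} and \ref{s:results}, and compared with the literature in Section \ref{s:biblio}. Section \ref{s:var} studies the limiting variational problem, and Section \ref{s:est} contains the probabilistic estimates. Sections \ref{s:conv} to \ref{s:mrt} prove the limit theorems. Section \ref{s:hj}, which depends only on Section \ref{s:var}, relates the variational problem to the Hamilton-Jacobi equation.

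\medskip
\noindent Notation: $B(x,r)$ is a closed ball, $\N=\{0,1,\dots\}$, $a_\pm=(\pm a)\vee0$ and $\langle\mu,f\rangle=\int f\,d\mu$. We abbreviate upper semicontinuous to u.s.c., and write $w^*$ for the u.s.c.\ envelope of $w$. We set $\log0=\sup\emptyset=-\infty$. An event holds with high probability (w.h.p.) if its probability tends to $1$. Constants $c,C>0$ may change from line to line.

\subsection{Model}\label{s:model}

The model has three parameters: the mutation size $\e$, the range of competition $\ell$, and the local carrying capacity $K$. They depend on an index $n\to\infty$, which we usually omit. We assume that
\begin{equation}\label{scaling}
\e\to0,\quad K\to\infty,\quad \e\log K\to\kappa\in[0,\infty],\quad \e\le\ell=o(\lambda_n),
\qquad\text{where }\lambda_n=\min(1,\e\log K).
\end{equation}
For $\kappa>0$, the last condition just says that $\e\le\ell\to0$.

The population is a finite point measure $Z_t$ on $\R^d$, with filtration $(\cF_t)$ satisfying the usual conditions. The variable $x$ may be read as a trait or as a location. An individual at $x$ at time $t$
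\begin{itemize}
\item produces an offspring at $x$ at rate $b(t,x)/\e$;
\item produces an offspring at $x+\e Y$, where $Y$ has law $G$, at rate $p(t,x)/\e$;
\item dies at rate $(m(t,x)+\Gamma_t(x))/\e$.
\end{itemize}
The functions $b,p,m$ are nonnegative, bounded and Lipschitz, with $\inf p>0$. The growth rate is $R=b+p-m$, and $\bar R=\sup|R|$. The law $G$ is symmetric, has all exponential moments, and is not carried by a hyperplane.

The competition rate $\Gamma_t(x)\ge0$ is any measurable function of $(n,t,x,Z_t)$ such that, for some constants $C_0\ge1$ and $\gamma>0$, and all $x\in\supp Z_t$,
\begin{equation}\label{comp}
\frac{Z_t(B(x,\ell/C_0))}{C_0K}-C_0\ \le\ \Gamma_t(x)\ \le\ \frac{C_0}{K}\int\Big(1+\frac{|y-x|}{\ell}\Big)^{-d-2\gamma}Z_t(dy).
\end{equation}
The main example is the Bolker-Pacala model \cite{BP,FM}, where $\Gamma_t(x)=K^{-1}\int k((y-x)/\ell)Z_t(dy)$. The kernel $k\ge0$ only has to be bounded below near $0$ and bounded above by $C(1+|y|)^{-d-2\gamma}$. On-site competition on $\e\Z^d$ is another example.

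The initial measures are deterministic, carried by a fixed ball, and satisfy $Z_0(B(x,\ell))\le C_0K$ for all $x$. They have an u.s.c.\ profile $\beta_0:\R^d\to[-\infty,0]$, with $\{\beta_0>-\infty\}$ bounded and nonempty, in the sense that
\begin{equation}\label{init}
\begin{aligned}
&\lim_{\delta\to0}\limsup_{n}\ \e\log\big(Z_0(B(x,\delta))/K\big)\le\beta_0(x)&&\text{for all }x,\\
&\lim_{\delta\to0}\liminf_{n}\ \e\log\big(Z_0(B(x,\delta))/K\big)\ge\beta_0(x)&&\text{if }\beta_0(x)>-\kappa.
\end{aligned}
\end{equation}
We say that the population \emph{starts from the patch} $A$, a nonempty compact set, if $\supp Z_0$ lies within distance $o(1)$ of $A$ and each point of $A$ is a limit of points $x_n$ with $Z_0(B(x_n,\ell))\ge K/C_0$. In that case \eqref{init} holds with $\beta_0=0$ on $A$ and $\beta_0=-\infty$ elsewhere.

We observe the population through two objects. Fix sequences $r$ and $\theta$ such that
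\[
r/\e\to\infty,\qquad r=o(\lambda_n),\qquad \theta\to0,\qquad \e\log(1/\theta)=o(\lambda_n).
\]
The \emph{local exponent} and the \emph{bulk} are
\[
U_n(t,x)=\e\log\frac{Z_t(B(x,r))}{K},\qquad
\cS_n=\{(t,x):Z_t(B(x,\ell))\ge\theta K\}.
\]
Since $\theta$ may vanish arbitrarily slowly, $\cS_n$ is the region where the density is comparable to the carrying capacity.

\subsection{Limiting objects and main results}\label{s:results}

Let $H(\alpha)=\int(e^{\alpha\cdot y}-1)G(dy)$ and
\[
\cH(t,x,\alpha)=p(t,x)H(\alpha)+R(t,x),\qquad
\cL(t,x,v)=\sup_\alpha\{\alpha\cdot v-\cH(t,x,\alpha)\}.
\]
A \emph{path} is an absolutely continuous function $f:[0,t]\to\R^d$ such that $\cL_f(s):=\cL(s,f(s),\dot f(s))$ is integrable. For such $f$ we set
\begin{equation}\label{F}
F_s(f)=\min\Big\{\beta_0(f(0))-\int_0^s\cL_f\,,\ \min_{0\le s'\le s}\Big(-\int_{s'}^s\cL_f\Big)\Big\}.
\end{equation}
This is the function $\beta_0(f(0))-\int_0^s\cL_f$, reflected downwards at $0$. One should think of $Ke^{F_s(f)/\e}$ as the population carried by $f$. The reflection expresses saturation, and the level $-\kappa$ corresponds to a single individual.

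We call $f$ \emph{$\kappa$-admissible} if $F_s(f)\ge-\kappa$ for all $s\le t$, and \emph{strictly $\kappa$-admissible} if $F_s(f)>-\kappa$ for all $s\le t$. Define
\begin{align*}
u_\kappa(t,x)&=\sup\{F_t(f):f(t)=x,\ f\text{ is $\kappa$-admissible}\},\\
u^-_\kappa(t,x)&=\sup\{F_t(f):f(t)=x,\ f\text{ is strictly $\kappa$-admissible}\}.
\end{align*}

\begin{theorem}\label{t:conv}
Let $\kappa\in(0,\infty]$, let $\cK\subset(0,\infty)\times\R^d$ be compact and let $\delta>0$. With high probability,
\[
u_\kappa^-\vee(-\kappa)-\delta\ \le\ U_n\vee(-\kappa)\ \le\ u_\kappa\vee(-\kappa)+\delta\qquad\text{everywhere on }\cK.
\]
If $\kappa<\infty$ and $u_\kappa=-\infty$ on $\cK$, then w.h.p.\ there is no $(t,x)\in\cK$ with $x\in\supp Z_t$.
\end{theorem}

The corresponding Hamilton-Jacobi problem is
\begin{equation}\label{HJ}
\begin{cases}
\max\{\partial_tu-\cH(t,x,\nabla u),\,u\}=0&\text{where }u>-\kappa,\\
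\partial_tu-\cH(t,x,\nabla u)\le0&\text{where }u=-\kappa,\\
u=-\infty&\text{elsewhere},\\
u(0,\cdot)=\beta_0&\text{where }\beta_0>-\kappa.
\end{cases}
\end{equation}
By a \emph{solution} we mean an u.s.c.\ function $u:[0,\infty)\times\R^d\to[-\kappa,0]\cup\{-\infty\}$ such that:
\begin{itemize}
\item[(S1)] $\partial_tu\le\cH(t,x,\nabla u)$ in the viscosity sense at every point where $t>0$ and $u$ is finite;
\item[(S2)] $u\vee(-\kappa)$ is finite and continuous for $t>0$, and $\partial_tu\ge\cH(t,x,\nabla u)$ in the viscosity sense in $\{t>0,\ -\kappa<u<0\}$;
\item[(S3)] $u(0,\cdot)\le\beta_0$, and $\liminf_{t\downarrow0}u(t,x)\ge\beta_0(x)$ whenever $\beta_0(x)>-\kappa$.
\end{itemize}
No domain is prescribed: both free boundaries are unknowns. We say that $\kappa$ is \emph{regular} if $(u_\kappa^-)^*=u_\kappa$.

\begin{theorem}\label{t:hj}
Let $\kappa\in(0,\infty]$. Then $u_\kappa$ is the largest solution of \eqref{HJ} and $(u_\kappa^-)^*$ is the smallest. Hence the solution is unique if and only if $\kappa$ is regular. Moreover:
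\begin{itemize}
\item[(i)] $\kappa=\infty$ is regular, and so are all but countably many $\kappa\in(0,\infty)$;
\item[(ii)] if $\inf R>0$, then $\kappa$ is regular unless $-\kappa$ is the value of $\beta_0$ at a local maximum. In particular, if $\inf R>0$ and the population starts from a patch, every $\kappa>0$ is regular.
\end{itemize}
\end{theorem}

The function $u_\kappa^-\vee(-\kappa)$ is continuous for $t>0$ (Lemma \ref{l:cont}). So the two bounds of Theorem \ref{t:conv} agree when $\kappa$ is regular, which gives the following.

\begin{cor}\label{c:conv}
If $\kappa>0$ is regular and $u$ is the solution of \eqref{HJ}, then $U_n\vee(-\kappa)\to u\vee(-\kappa)$ in probability, locally uniformly in $(0,\infty)\times\R^d$.
\end{cor}

The next result describes an invasion for all relative sizes of $K$ and $\e$. Put
\[
\Omega_\kappa(t)=\{x:u_\kappa(t,x)>-\infty\},\qquad \Sigma_\kappa=\{(t,x):u_\kappa(t,x)=0\}.
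\]

\begin{theorem}\label{t:front}
Assume that $\inf R>0$ and that the population starts from a patch $A$. Let $\kappa\in[0,\infty]$.
\begin{itemize}
\item[(i)] The bulk converges to $\Sigma_\kappa$. That is, an open set which meets $\Sigma_\kappa$ meets $\cS_n$ w.h.p., and a compact set disjoint from $\Sigma_\kappa$ is disjoint from $\cS_n$ w.h.p.
\item[(ii)] If $\kappa<\infty$, then for each $t>0$, $\supp Z_t\to\Omega_\kappa(t)$ in probability for the Hausdorff distance.
\end{itemize}
\end{theorem}

For $\kappa=0$, both limits are the set reached from $A$ by paths with $\cL_f\le0$ a.e. This is the Huygens principle. Here $K$ may diverge arbitrarily slowly. For $\kappa=\infty$, problem \eqref{HJ} is the variational inequality of the deterministic Fisher-KPP theory \cite{ES,PS}.

When $R$ changes sign, the solution of \eqref{HJ} may stay confined for ever. We can say how long the population remains confined. Assume that
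\begin{equation}\label{land}
\begin{minipage}{0.86\textwidth}
$b,p,m$ do not depend on $t$, $\limsup_{|x|\to\infty}R(x)<0$, and $\{R\ge0\}$ is the disjoint union of sets $P_0,\dots,P_J$, each of which is the closure of a nonempty connected open set where $R>0$.
\end{minipage}
\end{equation}
Let $L=\cL+R\ge0$. Define the Agmon pseudo-distance and the barrier heights by
\[
\rho(x,y)=\inf\int\big(L(f,\dot f)+R_-(f)\big)\,ds,\qquad
D_j=\min_{0=i_0,i_1,\dots,i_k=j}\ \max_{l<k}\ \rho(P_{i_l},P_{i_{l+1}}).
\]
The infimum is over paths of any duration from $x$ to $y$, and $D_0=0$.

\begin{theorem}\label{t:valley}
Assume \eqref{land} and $\kappa\in(0,\infty)$. Let the population start from a patch $A\subset P_0$ which meets $\{R>0\}$. For $j\ge1$, let $T_j=\inf\{t:Z_t(P_j)\ge1\}$ and $T_j'=\inf\{t:Z_t(P_j)\ge\theta K\}$. Then $\e\log T_j$ and $\e\log T_j'$ both converge in probability to $(D_j-\kappa)_+$.
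\end{theorem}

\begin{rem}\label{r:exc}
Non-regular values of $\kappa$ exist, and no limit theorem holds for them in general. In the setting of Theorem \ref{t:valley}, let $d=J=1$ and $R\in C^1$. Suppose that $P_0$ lies to the left of $P_1$, and that they are separated by an interval $(x_-,x_+)$ whose ends are simple zeros of $R$. On this interval let $\alpha(x)>0$ solve $\cH(x,\alpha(x))=0$.

Then $\cL(x,v)\ge\alpha(x)v$, with equality for $v=p(x)H'(\alpha(x))$. This speed is of order $\sqrt{|R(x)|}$. So the valley is crossed in finite time at the minimal cost $D_1=\int_{x_-}^{x_+}\alpha$. In $\{R>0\}$, one reaches $x_-$ and leaves $x_+$ in finite time at speed $c\sqrt R$, with $\cL_f\le0$. After a rest, we find $(t,x)$ with $x>x_+$ and $u_{D_1}(t,x)=0$, whereas $u^-_{D_1}=-\infty$ to the right of $x_+$. Thus $D_1$ is not regular. By Theorem \ref{t:conv}, $U_n(t,x)\to0$ if $\kappa>D_1$, while $U_n(t,x)=-\infty$ w.h.p.\ if $\kappa<D_1$. By a diagonal argument, both behaviours occur along suitable sequences with $\e\log K\to D_1$.
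\end{rem}

We finally turn to the lattice model of \cite{MRT}, written in macroscopic variables. Fix $\Delta t,\Delta x>0$ and a Lipschitz function $\mathsf r(t,x)$ with values in a compact subset of $(0,\infty)$. Let $(\nu_{\mathsf r})$ be a stochastically increasing family of laws on $\{1,2,\dots\}$, where $\nu_{\mathsf r}$ has mean $1+\mathsf r\Delta t$. Let $\mu$ be the law of an $\mathcal N(0,\Delta t)$ variable rounded to the nearest point of $\Delta x\,\Z$. Particles live on $\e\Delta x\,\Z$, and a generation lasts $\e\Delta t$. In each generation, a particle at $x$ is replaced by a number of children with law $\nu_{\mathsf r(t,x)}$, then at most $K$ particles are kept on each site, and then each particle jumps by $\e$ times an independent variable of law $\mu$. We start with $K$ particles at $0$.

The formula conjectured in \cite[Section 1.2]{MRT} for minus the limiting exponent is
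\begin{equation}\label{conj}
v^\kappa(t,x)=\sup_\tau\inf_z\Big\{\int_0^{t\wedge\tau(z)}\!\!a_z\ :\ z(0)=x,\ z(t)=0,\ \int_s^{t\wedge\tau(z)}\!\!a_z<\kappa\ \text{ for all }s\le t\wedge\tau(z)\Big\},
\end{equation}
where $a_z(s)=\frac12\dot z(s)^2-\mathsf r(t-s,z(s))$. Here $z$ ranges over $H^1$ paths and $\tau$ over stopping times on path space. Let $u^\Delta_\kappa$ and $\Omega_\kappa^\Delta$ be defined as above, with $A=\{0\}$ and
\[
\cH^\Delta(t,x,\alpha)=\frac1{\Delta t}\log\Big((1+\mathsf r(t,x)\Delta t)\int e^{\alpha y}\mu(dy)\Big).
\]

\begin{theorem}\label{t:mrt}
In this model, let $\e\log K\to\kappa\in(0,\infty)$. Then, in probability, $U_n\vee(-\kappa)\to u_\kappa^\Delta\vee(-\kappa)$ locally uniformly in $(0,\infty)\times\R$, and $\supp Z_t\to\Omega^\Delta_\kappa(t)$ for each $t>0$. Moreover, for all $t>0$ and $x\in\R$,
\[
u_\kappa^\Delta(t,x)\vee(-\kappa)\longrightarrow-\min\{v^\kappa(t,x),\kappa\}\qquad\text{as }\Delta t\to0,\ \Delta x/\Delta t\to0.
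\]
\end{theorem}

The last limit only removes the discretization. It is also taken in the main theorem of \cite{MRT}.

\subsection{Comparison with earlier works}\label{s:biblio}

The closest works are \cite{CMMT26} and \cite{MRT}. The model of \cite{CMMT26} corresponds to $d=1$, $\e=1/\log K$ and $\Gamma=0$. Its limit is given by \eqref{F} without the reflection, up to a shift of the exponent by $1$. The rule that a path is discarded once its expected population falls below one appears there and, for branching Brownian motion, in \cite{BBHHR}. The proofs in \cite{CMMT26} use many-to-one and many-to-two formulas, which are not available under competition. They describe the local exponent at a fixed point, through an iterated limit in $K$ and in the size of the window. Theorem \ref{t:conv} is uniform and allows any window much larger than a mutation step. On the other hand, \cite{CMMT26} also counts ancestral lineages, which we do not.

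The theorem of \cite{MRT} is the counterpart of the case $\kappa=0$ of Theorem \ref{t:front}, for a monotone one-dimensional model. For the non-monotone Bolker-Pacala model in a homogeneous medium, a shape theorem at large density is due to Maillard and Penington \cite{MP}. For $\kappa=0$ we follow their scheme of a product bound on closed blocks followed by a contour argument. Proposition \ref{p:step} rests on an alternative used in \cite{MP} and in work on the nonlocal Fisher-KPP equation \cite{HR,P18}: either competition is negligible, or a large population is already nearby. Testing a Laplace functional against a subsolution, as in Lemma \ref{l:tube}, is a device familiar from superprocesses. We add three comments.

(i) Free-boundary problems of this kind were introduced in \cite{MBPS}, starting from a deterministic equation with a singular mortality term. That paper shows that Dirichlet and state-constraint conditions both matter, and that uniqueness can fail. In \cite{CMMT26}, uniqueness holds in a domain which is first defined by the variational formula. Theorem \ref{t:hj} determines the domain as well. Its part (i) uses the monotonicity argument of \cite[Lemma 1.5]{CMMT26}. To interpret the second line of \eqref{HJ}, suppose that $u$ is smooth up to the extinction boundary. The functions $-\kappa+c(u+\kappa)$, $c\ge1$, are then test functions there, and letting $c\downarrow1$ gives $\cH\le\nabla u\cdot\nabla_\alpha\cH$. For $\cH=|\alpha|^2/2+R$ this reads $|\nabla u|^2\ge2R$. The profile must be at least as steep as the critical Fisher-KPP wave, the wave selected by a cutoff \cite{BD}.

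(ii) Crossing times of fitness valleys were computed in \cite{BCS,EK} for finite trait spaces, where the exponent is set by the number of mutations required. Theorem \ref{t:valley} gives the exponent for quantitative traits. In the scaling $\e=1/\log K$, the time is $K^{(D_j-1)_++o(1)}$, and it depends on the depth of the valley as well as on its width.

(iii) The assumption $\ell\to0$ is essential. Competition through the total population size is expected to give a different equation, with a Lagrange multiplier \cite[Section 1.3]{CMMT26}. That problem is not treated here.

\section{Study of the variational problem}\label{s:var}

This section and Section \ref{s:hj} use only the following properties.
\begin{itemize}
\item[(L1)] $\cL$ is continuous, convex and even in $v$, and $\cL(t,x,0)=-R(t,x)$ is bounded. Its conjugate $\cH$ is uniformly continuous on sets where $\alpha$ is bounded.
\item[(L2)] $C^{-1}L_0(v)\le1+|\cL(t,x,v)|\le CL_0(v)$ for a finite, convex, superlinear function $L_0$.
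\item[(L3)] $|\cL(s,y,v)-\cL(t,x,v)|\le C(|s-t|+|y-x|)(1+|\cL(t,x,v)|)$.
\end{itemize}
Let us check them. The function $H$ is smooth, even and superlinear, with positive definite Hessian. If $\widetilde L$ is its conjugate, then $\cL=p\widetilde L(v/p)-R$, which gives (L1). From $s\sinh s\ge2(\cosh s-1)$ we get $\alpha\cdot\nabla H(\alpha)\ge2H(\alpha)$. So, if $\nabla H(\alpha)=v/p$,
\[
|\partial_p(p\widetilde L(v/p))|=H(\alpha)\le\widetilde L(v/p).
\]
This yields (L3), and (L2) with $L_0=1+\widetilde L$.

For $s\le s'$, the definition \eqref{F} gives $F_{s'}=\min\{F_s-\int_s^{s'}\cL_f,\ \min_{s\le s''\le s'}(-\int_{s''}^{s'}\cL_f)\}$. Since $F\le0$ and $\cL\ge-\bar R$,
\begin{equation}\label{Fineq}
F_s-\int_s^{s'}|\cL_f|\ \le\ F_{s'}\ \le\ F_s-\int_s^{s'}\cL_f\ \le\ F_s+\bar R(s'-s).
\end{equation}
The middle inequality is an equality if $F<0$ on $(s,s']$. As $F$ is continuous in $s$, we also have $u_\kappa^-=\sup_{\kappa'<\kappa}u_{\kappa'}$.

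\begin{lemma}\label{l:comp}
Let $f_j$ be $\kappa_j$-admissible on $[0,t_j]$. Assume that $\kappa_j\to\kappa\in[0,\infty]$, $(t_j,f_j(t_j))\to(t,x)$ and $F_{t_j}(f_j)\to a>-\infty$. Then a subsequence converges uniformly to a $\kappa$-admissible path $f$ with $f(t)=x$ and $F_t(f)\ge a$. In particular, $u_\kappa(t,x)$ is u.s.c.\ in $(\kappa,t,x)$, and the supremum defining it is attained when it is finite.
\end{lemma}

\begin{proof}
Extend $f_j$ by a constant after $t_j$. The integrals $\int_0^{t_j}\cL_{f_j}\le-F_{t_j}(f_j)$ are bounded, so the $\dot f_j$ are uniformly integrable by (L2). A subsequence converges uniformly to some $f$, with derivatives converging weakly in $L^1$. By Tonelli's theorem, the integral of $\cL$ over any fixed interval is lower semicontinuous along this subsequence. Since $\beta_0$ is u.s.c., \eqref{Fineq} gives, for $s<t$ and for $s=0$,
\[
F_s(f)\ge\limsup_jF_s(f_j)\ge\max\{-\kappa,\ a-\bar R(t-s)\}.
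\]
Let $s\uparrow t$.
\end{proof}

By this lemma and (L2), $\Omega_\kappa(t)$ is compact when $\kappa<\infty$.

\begin{lemma}\label{l:cont}
For $\kappa>0$, the functions $u_\kappa\vee(-\kappa)$ and $u_\kappa^-\vee(-\kappa)$ are finite and continuous on $\{t>0\}$.
\end{lemma}

\begin{proof}
For $\kappa=\infty$, straight paths give finiteness. Let $w$ be $u_\kappa$ or $u_\kappa^-$, let $t>0$, and suppose that $a=w^*(t,x)>-\kappa$. It suffices to prove that $\liminf w(t',x')\ge a$ as $(t',x')\to(t,x)$.

Take paths $f_j$ allowed in the definition of $w$, whose endpoints tend to $(t,x)$ and whose final values tend to $a$. Let $f$ be the limit given by Lemma \ref{l:comp}. Follow $f_j$ until time $t-h$, then go straight to $(t',x')$. As $j\to\infty$ and $(t',x')\to(t,x)$, the integral of $|\cL|$ on this segment tends to its value on the chord of $f$ over $[t-h,t]$. By (L2) and Jensen's inequality, this value is at most $C\int_{t-h}^t(1+|\cL_f|)$, which vanishes as $h\to0$. Also $F_{t-h}(f_j)\ge a-\bar Rh-o(1)$. By \eqref{Fineq}, for any $\delta>0$ we can therefore keep $F\ge a-\delta$ on the segment. For $\delta<a+\kappa$, the new path is allowed in the definition of $w$.
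\end{proof}

A \emph{polygon} on $[0,t]$ is a piecewise affine path which is constant near $0$ and whose breakpoints are dyadic multiples of $t$.

\begin{lemma}\label{l:poly}
For every path $f$, there are polygons $f_k$ with the same endpoints such that $\cL_{f_k}\to\cL_f$ in $L^1$. Consequently, the supremum defining $u_\kappa^-$ may be restricted to polygons.
\end{lemma}

\begin{proof}
Let $f_k$ interpolate $f$ on the dyadic partition of order $k$. Then $f_k\to f$ uniformly and $\dot f_k\to\dot f$ a.e. By Jensen's inequality, $L_0(\dot f_k)$ is bounded by a conditional expectation of $L_0(\dot f)$, so it is uniformly integrable. Vitali's theorem gives the convergence. To make $f_k$ constant near $0$, let it rest for a very short dyadic time and then catch up at double speed. Finally, $|F_s(f_k)-F_s(f)|\le\|\cL_{f_k}-\cL_f\|_{L^1}$.
\end{proof}

The last lemma shows that, when the growth rate is positive, a path can always be improved by slowing it down.

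\begin{lemma}\label{l:slow}
Assume that $\underline R:=\inf R>0$. For every path $f$ and every $\delta\in(0,1)$, there are $c>0$ and a nonincreasing function $\chi:[0,t]\to[1-\delta,1-c]$ with the following property. For each $|y|\le c$, there is a path $g$ with
\[
g(0)=f(0)+y,\qquad\|g-f\|_\infty\le\delta,\qquad\cL_g\le\chi\cL_f-c\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $q(s)=\eta\exp(M\int_0^s|\dot f|)$, where $M\ge1$ is large and $\eta$ is then so small that $q\le\delta$. Set $\dot g=(1-q)\dot f$. If $|y|\le\eta/M$, then $|g-f|\le|y|+(q-\eta)/M\le q/M$. Convexity, (L3) and $|\cL_f|\le\cL_f+2\bar R$ give
\[
\cL_g\le(1-q)\cL(s,g,\dot f)-q\underline R
\le\Big(1-q\Big(1-\frac CM\Big)\Big)\cL_f-q\Big(\underline R-\frac{C(1+2\bar R)}M\Big).
\]
Choose $M$ with $C/M\le1/2$ and $C(1+2\bar R)/M\le\underline R/2$. The lemma holds with $\chi=1-q(1-C/M)$ and $c=\eta\min(1/M,1/2,\underline R/2)$.
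\end{proof}

\section{Exponential estimates on the population process}\label{s:est}

\subsection{A substitute for independence}

We locate a birth at the position of the newborn, and a death at the position of the individual who dies. Let $Q=(s,s']\times B$, where $B$ is a ball. An event $E$ is \emph{$q$-rare in $Q$} if there is a nonnegative supermartingale $M$, with paths of finite variation, such that:
\begin{itemize}
\item $M=1$ on $[0,s]$, and $M$ is constant after $s'$;
\item $M$ jumps only at births and deaths located in $Q$;
\item $M_{s'}\ge1/q$ on $E$.
\end{itemize}
The event itself may depend on the whole population.

\begin{lemma}\label{l:rare}
If $E$ is $q$-rare in $Q$, then $\P(E\mid\cF_s)\le q$. The union of a $q$-rare and a $q'$-rare event in $Q$ is $(q+q')$-rare in $Q$. If $E_1,\dots,E_k$ are $q$-rare in disjoint sets $Q_1,\dots,Q_k$, then $\P(\bigcap E_i)\le q^k$.
\end{lemma}

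\begin{proof}
The first claim is Markov's inequality. For the second, use $(qM+q'M')/(q+q')$. In the third, the supermartingales have finite variation and no common jumps. By integration by parts, their product is a nonnegative local supermartingale, so its mean is at most $1$.
\end{proof}

\subsection{Upper bound on the density}

Let $\omega(y)=(1+|y|)^{-d-\gamma}$ and
\[
W(t,x)=\frac1K\int\omega\Big(\frac{y-x}\ell\Big)Z_t(dy).
\]
By \eqref{comp}, $\Gamma\le C_0W$. A \emph{cell} is a set $[k\e,(k+1)\e]\times\ell(i+[0,1]^d)$, indexed by $(k,i)\in\N\times\Z^d$.

\begin{lemma}\label{l:dens}
There is a constant $\bar W$ such that, for every $a\ge\bar W$ and every finite set $S$ of cells,
\[
\P(W\text{ exceeds $a$ somewhere in each cell of }S)\le\exp(-aK|S|/\bar W).
\]
\end{lemma}

\begin{proof}
In this proof we measure time in units of $\e$. Let $\omega_i(x)=\omega(x/\ell-i)$ and
\[
\varphi_s(x)=c\sum_{(k,i)\in S}e^{-|s-k|}\omega_i(x),
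\]
where $c=c(d,\gamma)$ is chosen so that $\varphi\le1/2$ for every $S$. We have $\omega(y+y')\le\omega(y)(1+|y'|)^{d+\gamma}$ and $\e\le\ell$. Hence, with constants independent of $S$ and $n$,
\[
|\partial_s\varphi|\le\varphi,\qquad\int\varphi_s(x+\e y)G(dy)\le C\varphi_s(x),\qquad\varphi_s(x')\le C\varphi_s(x)\ \text{ if }|x-x'|\le\ell.
\]
Consider
\[
X_s=\langle Z_s,\varphi_s\rangle+\int_0^s\langle Z_{s'},\varphi_{s'}\rangle ds'+\sum_{\text{births }(s',x),\ s'\le s}\varphi_{s'}(x).
\]
A birth raises $X$ by $2\varphi$ and a death lowers it by $\varphi$. Since $e^{2\varphi}-1\le4\varphi$ and $1-e^{-\varphi}\ge\varphi/2$, the drift of $e^X$ is at most $e^{X_s}\langle Z_s,\varphi_s(C_1-\Gamma_s/2)\rangle$ for some constant $C_1$.

By the lower bound in \eqref{comp}, a cube of diameter $\ell/C_0$ contains at most $CK$ individuals with $\Gamma_s<2C_1$. The drift is therefore at most $e^{X_s}CK\ell^{-d}\int\varphi_s\,dx$. Moreover, $\ell^{-d}\iint\varphi\le C|S|$ and $X_0\le CK|S|$. It follows that $\E e^{X_s}\le e^{CK|S|}$ for all $s$.

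If $W>a$ somewhere in the cell $(k,i)$, then $\langle Z_s,\omega_i\rangle\ge aK/C$ for some $s\in[k,k+1]$. For $k\ge1$,
\[
\sup_{s\in[k,k+1]}\langle Z_s,\omega_i\rangle\le\int_{k-1}^k\langle Z_s,\omega_i\rangle ds+\sum_{\text{births }(s,x),\ |s-k|\le1}\omega_i(x).
\]
For $k=0$ the same holds with $CK$ in place of the integral. Summing over $S$, we see that the event of the lemma forces $X_s\ge(a/C-C)K|S|$ for large $s$. Markov's inequality concludes the proof.
\end{proof}

A space-time set is \emph{overcrowded} if $W>\bar W$ at one of its points. When $\kappa>0$, we have $K\ge e^{c/\e}$, and a union bound gives, for every fixed $M$,
\begin{equation}\label{noover}
[0,e^{M/\e}]\times B(0,M)\text{ is not overcrowded, w.h.p.}
\end{equation}

\subsection{Growth in a thin tube}

Let $\psi(\xi)=(1-|\xi|^2)_+^2$. The following inequality is proved in Appendix \ref{a:bump}.

\begin{lemma}\label{l:bump}
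Let $\Pi$ be a family of finite measures on $\R^d$ such that $\int(|y|^2+|y|^4)\pi(dy)\le C$ and $\int(e\cdot y)_+^2\pi(dy)\ge c$ for all $\pi\in\Pi$ and all unit vectors $e$. Let $\iota>0$. For all small enough $\delta>0$,
\[
\int\big(\psi(\xi+\delta y)-\psi(\xi)-\delta y\cdot\nabla\psi(\xi)\big)\pi(dy)\ge-\iota\psi(\xi)\qquad(\xi\in\R^d,\ \pi\in\Pi).
\]
\end{lemma}

\begin{lemma}\label{l:tube}
Let $V,\bar\Gamma,\eta>0$. There are $C,h_0>0$ such that the following holds for large $n$. Let $\tau$ be a bounded stopping time. Let $y,v,h$ be $\cF_\tau$-measurable, with $|v|\le V$ and $0\le h\le h_0$, and put
\[
z(t)=y+(t-\tau)v,\qquad N=Z_\tau(B(y,r/2)),\qquad g=\cL(\tau,y,v)+\bar\Gamma+\eta.
\]
Let $\sigma\in[\tau,\tau+h]$ be a stopping time such that, for $\tau\le t<\sigma$, every individual in $B(z(t),r)$ has $\Gamma_t\le\bar\Gamma$.

Then there is a nonnegative supermartingale $M$ of finite variation, equal to $1$ until $\tau$, constant after $\sigma$, and jumping only at births and deaths in the tube $\{(t,x):x\in B(z(t),r)\}$, such that
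\begin{equation}\label{tube}
Z_\sigma(B(z(\sigma),r))\ge Ne^{-(Cr+g(\sigma-\tau))/\e}\qquad\text{unless}\qquad\log M_\sigma\ge\Lambda:=Ne^{-(Cr+g_+h)/\e}.
\end{equation}
In particular, given $\cF_\tau$, the lower bound holds with probability at least $1-e^{-\Lambda}\ge\frac12\min(1,\Lambda)$.
\end{lemma}

\begin{proof}
Fix a small $\iota>0$. For $h_0$ small and $n$ large, the functions $b,p,m$ vary by at most $\iota$ in the tube. There, $(1-\iota)p\ge p_1:=p(\tau,y)-C\iota\ge\frac12\inf p$. Let $\alpha$ solve $p_1\nabla H(\alpha)=v$. It is bounded in terms of $V$. For $\tau\le t\le\tau+h$, define
\begin{equation}\label{w}
w_t(x)=\iota\exp\Big(\frac{g(t-\tau)-g_+h+\alpha\cdot(x-z(t))-|\alpha|r}{\e}\Big)\,\psi\Big(\frac{x-z(t)}r\Big)\in[0,\iota].
\end{equation}
For $t\ge\tau$, let $M_t=\exp(\langle Z_\tau,w_\tau\rangle-\langle Z_{t\wedge\sigma},w_{t\wedge\sigma}\rangle)$.

We have $1-e^{-w}\ge(1-\iota)w$ and $e^w-1\le(1+\iota)w$. Hence $M$ is a supermartingale provided that, at the position of each individual,
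\begin{equation}\label{subsol}
\e\partial_tw+(1-\iota)\Big(bw+p\int w_t(x+\e y')G(dy')\Big)-(1+\iota)(m+\Gamma)w\ge0.
\end{equation}
This is clear outside the tube, where $w=\partial_tw=0$. Inside, apply Lemma \ref{l:bump} to $\pi(dy')=e^{\alpha\cdot y'}G(dy')$ with $\delta=\e/r$. This measure has mass $1+H(\alpha)$ and first moment $v/p_1$. The terms in $\nabla\psi$ therefore cancel, and
\[
\e\partial_tw+p_1\int w_t(x+\e y')G(dy')\ge\big(g-\alpha\cdot v+p_1(H(\alpha)+1-\iota)\big)w.
\]
Since $\alpha\cdot v-p_1H(\alpha)=p_1\widetilde L(v/p_1)$, the left side of \eqref{subsol} is at least
\[
(g-\cL(\tau,y,v)-\bar\Gamma-C\iota)w=(\eta-C\iota)w.
\]
This is nonnegative for $\iota$ small.

Finally, $\psi\ge1/2$ on $B(0,1/2)$, so
\[
\langle Z_\tau,w_\tau\rangle\ge\frac\iota2Ne^{-(2|\alpha|r+g_+h)/\e},\qquad
\langle Z_\sigma,w_\sigma\rangle\le\iota e^{(g(\sigma-\tau)-g_+h)/\e}Z_\sigma(B(z(\sigma),r)).
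\]
At least one of $\langle Z_\sigma,w_\sigma\rangle$ and $\log M_\sigma$ is at least $\frac12\langle Z_\tau,w_\tau\rangle$. This gives \eqref{tube}, the constant factors being absorbed because $r/\e\to\infty$.
\end{proof}

\subsection{One step under competition}

A \emph{step} goes from a point $(s,x)$ to a point $(s+h,x')$, with velocity $v=(x'-x)/h$ of norm at most $V$. We write
\[
N=Z_s(B(x,r)),\qquad N'=Z_{s+h}(B(x',r)),\qquad Q=(s,s+h]\times B(x,(V+1)h),
\]
and $\bar Q$ for the closure of $Q$. Given $\eta$ and a constant $C_V$, let $\cG$ be the event that at least one of the following holds:
\begin{itemize}
\item[(G1)] $N'\ge Ne^{-h(\cL(s,x,v)+\eta)/\e}$;
\item[(G2)] $\bar Q$ meets $\cS_n$, and $N'\ge Ke^{-C_Vh/\e}$;
\item[(G3)] $\bar Q$ is overcrowded.
\end{itemize}
The bound in (G2) does not involve $N$. Its loss $C_Vh$ therefore does not accumulate over successive steps. This is the origin of the reflection in \eqref{F}.

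\begin{prop}\label{p:step}
For each $V\ge1$ there is $C_V$, and for each $\eta\in(0,1)$ there is then $h_0>0$, with the following property. Let $c>0$. For large $n$, all steps with $c\lambda_n\le h\le h_0$ satisfy:
\begin{itemize}
\item[(a)] for every $\Lambda>0$, the event $\cG^c\cap\{N\wedge K\ge\Lambda e^{C_Vh/\e}\}$ is $2e^{-\Lambda}$-rare in $Q$;
\item[(b)] if $K\ge e^{C_Vh/\e}$, then $\P(\cG\mid\cF_s)\ge e^{-h(\cL(s,x,v)_++\eta)/\e}$.
\end{itemize}
\end{prop}

\begin{proof}
Put
\[
C'=1+C_0\bar W+\sup_{|v'|\le V+1}|\cL(\cdot,\cdot,v')|,\qquad C_V=2C'+1,\qquad\zeta=\frac\eta{8C'}.
\]
Choose $M_0\ge1$ with $C_0\bar WM_0^{-\gamma}\le\eta/8$. The quantities $\e$, $r$, $\ell$ and $\e\log(1/\theta)$ are all $o(h)$, uniformly over the steps considered.

Let $z(t)=x+(t-s)v$. Let $\tau_W$ be the first time $t\ge s$ at which $W(t,\cdot)>\bar W$ somewhere in $B(x,(V+1)h)$. Let $\tau_S$ be the first time $t\ge s$ at which $(t,y)\in\cS_n$ for some $y\in B(z(t),2r+M_0\ell)$. This infimum is attained, because balls are closed and $Z$ is piecewise constant and right-continuous. Set
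\[
\tau=\min\{s+(1-\zeta)h,\ \tau_W,\ \tau_S\}.
\]
If $\tau_W<s+h$, then (G3) holds.

\smallskip\noindent\emph{First stage.} Let $s\le t<\tau$ and consider an individual at $y\in B(z(t),2r)$. The ball $B(y,M_0\ell)$ contains at most $CM_0^d\theta K$ individuals. By \eqref{comp}, for large $n$,
\[
\Gamma_t(y)\le CM_0^d\theta+C_0M_0^{-\gamma}\bar W\le\eta/4.
\]
Apply Lemma \ref{l:tube} on $[s,\tau]$, with radius $2r$ and with $g=g_1:=\cL(s,x,v)+\eta/2$. We say that the stage \emph{succeeds} if the lower bound in \eqref{tube} holds. Its parameter is $\Lambda_1\ge Ne^{-((g_1)_+h+o(h))/\e}$.

\smallskip\noindent\emph{Second stage.} Let $r'=2r+(M_0+1)\ell$. Cover $B(z(\tau),r')$ by at most $(Cr'/\e)^d=e^{o(h)/\e}$ balls of radius $r/2$ centred in it. Let $y$ be the centre of a most populated one, and $N_1$ its population. If $\tau=\tau_S$, then
\begin{equation}\label{case1}
N_1\ge\theta Ke^{-o(h)/\e}=Ke^{-o(h)/\e}.
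\end{equation}
If $\tau=s+(1-\zeta)h$ and the first stage succeeds, then
\begin{equation}\label{case2}
N_1\ge Ne^{-((1-\zeta)hg_1+o(h))/\e}.
\end{equation}
The velocity from $(\tau,y)$ to $(s+h,x')$ differs from $v$ by at most $r'/(\zeta h)\le1$. Apply Lemma \ref{l:tube} along this segment, with $\sigma=(s+h)\wedge\tau_W$, $\bar\Gamma=C_0\bar W$, and $1$ in place of $\eta$. Then $g\le C'$. If this stage succeeds and (G3) fails, then $N'$ is at least
\begin{equation}\label{stage2}
N_1e^{-(C'(s+h-\tau)+o(h))/\e}.
\end{equation}
The parameter $\Lambda_2$ of this stage is also at least \eqref{stage2}.

\smallskip\noindent\emph{Conclusion.} Suppose that both stages succeed and that (G3) fails. In case \eqref{case1} we obtain (G2). In case \eqref{case2} we obtain (G1), since $(1-\zeta)g_1+\zeta C'\le g_1+\eta/4$. Thus $\cG^c$ requires the failure of a stage.

Both tubes lie in $\bar Q$. If $N\wedge K\ge\Lambda e^{C_Vh/\e}$, then $\Lambda_1\ge\Lambda$, and $\Lambda_2\ge\Lambda$ in both cases \eqref{case1} and \eqref{case2}. So, on the event in (a), one of the two supermartingales ends at or above $e^\Lambda$. This proves (a).

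For (b), we may assume $N\ge1$, since otherwise (G1) holds. The first stage succeeds with conditional probability at least $e^{-((g_1)_+h+o(h))/\e}$. In case \eqref{case1}, $\Lambda_2\ge1$. In case \eqref{case2}, $N_1$ is a positive integer, so $\Lambda_2\ge e^{-(\eta h/8+o(h))/\e}$. Multiplying the two success probabilities proves (b).
\end{proof}

\section{Proof of Theorem \ref{t:conv}}\label{s:conv}

\subsection{The upper bound}\label{s:upper}

In this subsection $\kappa\in[0,\infty]$. For $t\ge0$, let $\bar u(t,x)$ be the infimum of the real numbers $a$ for which there is a neighbourhood $I\times B$ of $(t,x)$ in $[0,\infty)\times\R^d$ such that
\[
\sup_{s\in I}Z_s(B)\le Ke^{a/\e}\quad\text{w.h.p.}
\]
This deterministic function is u.s.c. If $a<-\kappa$, then $Ke^{a/\e}<1$ for large $n$. So $\bar u(t,x)<-\kappa$ implies that a neighbourhood of $(t,x)$ is empty w.h.p., and that $\bar u(t,x)=-\infty$.

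\begin{prop}\label{p:upper}
We have $\bar u\le u_\kappa$ on $[0,\infty)\times\R^d$.
\end{prop}

The upper bound and the last assertion of Theorem \ref{t:conv} follow from this proposition, Lemma \ref{l:cont} and a finite covering of $\cK$.

\begin{proof}
By Proposition \ref{p:sub} below, it is enough to show that $\bar u\le0$, that $\bar u(0,\cdot)\le\beta_0$, and that $\bar u$ satisfies (S1). For a function $\varphi(t,x)$, let $Y_t=K^{-1}\langle Z_t,e^{-\varphi(t,\cdot)/\e}\rangle$. Since $\Gamma\ge0$, the drift of $Y$ is at most
\begin{equation}\label{drift}
\frac1{\e K}\int e^{-\varphi/\e}\Big(-\partial_t\varphi+R+p\int\big(e^{(\varphi(t,x)-\varphi(t,x+\e y))/\e}-1\big)G(dy)\Big)Z_t(dx).
\end{equation}
If $\varphi$ is Lipschitz and independent of $t$, then $e^{-Ct/\e}Y_t$ is a supermartingale for some $C=C(\varphi)$. Hence, for each $\delta>0$, w.h.p.
\begin{equation}\label{lip}
Y_t\le Y_0e^{(Ct+\delta)/\e}\quad\text{for all }t.
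\end{equation}

\smallskip\noindent\emph{Step 1: total mass.} Taking $\varphi=-|x|$ in \eqref{lip}, we find that w.h.p.
\begin{equation}\label{tail}
Z_t(\{|x|\ge M\})\le Ke^{(C(1+t)-M)/\e}\quad\text{for all }t,M.
\end{equation}
By Lemma \ref{l:dens} and a union bound over $O(\e^{-d-1})$ cells, $W\le1/\e$ on any given compact set w.h.p. Thus, for all $T,\delta>0$,
\begin{equation}\label{mass}
\sup_{t\le T}\langle Z_t,1\rangle\le Ke^{\delta/\e}\quad\text{w.h.p.}
\end{equation}
In particular $\bar u\le0$.

\smallskip\noindent\emph{Step 2: initial time.} Let $a>\beta_0(x_0)$ and $\varphi=M|x-x_0|$. By \eqref{init} and $\langle Z_0,1\rangle\le CK\e^{-d}$, we have $Y_0\le2e^{a/\e}$ if $M$, and then $n$, is large. So \eqref{lip} gives $\bar u(0,x_0)\le a$.

\smallskip\noindent\emph{Step 3: subsolution property.} Suppose that (S1) fails. Then a smooth $\varphi$ touches $\bar u$ strictly from above at some $(t_0,x_0)$ with $t_0>0$, and $\partial_t\varphi>\cH(t,x,\nabla\varphi)$ at that point. Since $\bar u\le0$, we may interpolate $\varphi$ with the constant $1$ by a cutoff. We may thus assume that $\varphi=1$ outside a compact set and that $\varphi>\bar u$ except at $(t_0,x_0)$.

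As $H$ is even, the bracket in \eqref{drift} converges uniformly to $-\partial_t\varphi+\cH(t,x,\nabla\varphi)$. For large $n$ it is bounded, and it is negative on $I\times B$, where $I=[t_0-\delta,t_0+\delta]$, $B=B(x_0,\delta)$ and $\delta$ is small. By the definition of $\bar u$, a finite covering and \eqref{mass}, there is $c>0$ such that w.h.p.
\[
Y_{t_0-\delta}\le e^{-c/\e},\qquad\sup_{t\in I}\frac1K\int_{B^c}e^{-\varphi(t,x)/\e}Z_t(dx)\le e^{-c/\e}.
\]
Stop $Y$ when the second inequality first fails. The stopped process has drift at most $C\e^{-1}e^{-c/\e}$ on $I$. By the maximal inequality, $\sup_IY\le e^{-c/(2\e)}$ w.h.p. This implies $\bar u(t_0,x_0)\le\varphi(t_0,x_0)-c/2$, a contradiction.
\end{proof}

\subsection{The lower bound}\label{s:lower}

Let $\kappa>0$, $t_0>0$ and $-\kappa<a<u_\kappa^-(t_0,x_0)$. By Lemma \ref{l:cont} and compactness, it suffices to find a neighbourhood of $(t_0,x_0)$ on which $U_n\ge a$ w.h.p.

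By Lemma \ref{l:poly}, there are $\delta\in(0,t_0)$ and a polygon $f$ ending at $(t_0,x_0)$ with
\[
F_{t_0}(f)>a+3\delta,\qquad\min_sF_s(f)>-\kappa+4\delta.
\]
We use Proposition \ref{p:step} with radius $r/4$, $V=1+\|\dot f\|_\infty$ and $\eta=\delta/(2t_0)$. Let $h=t_0/k_0$, where $k_0$ is a large power of $2$, so that $2h\le h_0$ and $2C_Vh\le\delta$. By \eqref{init} and the pigeonhole principle, there are $x_n\to f(0)$ with $Z_0(B(x_n,r/4))\ge Ke^{(F_0(f)-\delta)/\e}$.

For $(t,x)$ in a small neighbourhood $O$ of $(t_0,x_0)$, consider the $k_0$ steps through the points
\[
(0,x_n),\quad(h,f(h)),\ \dots,\ (t_0-h,f(t_0-h)),\quad(t,x).
\]
Let $c_k$ be the duration of step $k$ multiplied by its value of $\cL+\eta$. For $h$ small, then $O$ small and $n$ large,
\begin{equation}\label{riemann}
\sum_{k<k_0}\Big|c_k-\int_{kh}^{(k+1)h}\cL_f\Big|\le\delta.
\end{equation}
Write $Ke^{a_k/\e}$ for the population within distance $r/4$ of the $k$th point. If (G1) or (G2) holds for step $k$, then $a_{k+1}\ge\min(a_k-c_k,-\delta)$. On the other hand, $F_{(k+1)h}\le\min(F_{kh}-\int_{kh}^{(k+1)h}\cL_f,0)$. By induction and \eqref{riemann},
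\[
a_k\ge F_{kh}(f)-2\delta
\]
as long as all earlier steps satisfy (G1) or (G2). This bound implies the size condition of Proposition \ref{p:step}(a) with $\Lambda=1/\e$. Therefore, on the event \eqref{noover} and outside an event of probability at most $2k_0e^{-1/\e}$,
\begin{equation}\label{point}
Z_t(B(x,r/4))\ge Ke^{(a+\delta)/\e}.
\end{equation}
So w.h.p.\ \eqref{point} holds at all points of $O\cap\e\Z^{d+1}$ simultaneously.

At each of these points, apply Lemma \ref{l:tube} with radius $r/2$, $v=0$, $h=\e$ and $\bar\Gamma=C_0\bar W$. Stop at time $t+\e$, or earlier if the tube becomes overcrowded or if the population of $B(x,r/2)$ falls below $Ke^{a/\e}$. By \eqref{tube}, the probability that \eqref{point} holds and that we stop for the last reason is at most $e^{-1/\e}$. Every ball of radius $r$ contains a ball $B(x,r/2)$ with $x\in\e\Z^d$. A union bound thus gives $U_n\ge a$ w.h.p.\ on a slightly smaller neighbourhood. \qed

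\section{Proof of Theorem \ref{t:front}}\label{s:front}

Outside $\Sigma_\kappa$, Proposition \ref{p:upper} gives $\bar u<0$. Since $\e\log\theta\to0$, a compact set disjoint from $\Sigma_\kappa$ is disjoint from $\cS_n$ w.h.p. If $\kappa<\infty$, the same proposition and \eqref{tail} show that $\supp Z_t$ lies w.h.p.\ in any given neighbourhood of $\Omega_\kappa(t)$. It remains to show that each point of the limit sets is approached. We use the pigeonhole principle in the form
\begin{equation}\label{pigeon}
Z_t(B(x,r))\ge CK\e^{-d}\quad\Longrightarrow\quad\{t\}\times B(x,r)\text{ meets }\cS_n.
\end{equation}

\subsection{The case $\kappa>0$}

Here $\kappa$ is regular. Let $x\in\Omega_\kappa(t)$ with $\kappa<\infty$. The proof of Theorem \ref{t:hj}(ii) gives points $x'$ arbitrarily close to $x$ with $u_\kappa^-(t,x')>-\kappa$. By Theorem \ref{t:conv}, $Z_t(B(x',r))>0$ w.h.p. This proves (ii).

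Let $(t_0,x_0)\in\Sigma_\kappa$ and let $h>0$ be small. Resting at $x_0$ shows that $u_\kappa(t_0+h,x_0)=0$. By Corollary \ref{c:conv}, $Z_{t_0+h}(B(x_0,r))\ge Ke^{-h\underline R/(4\e)}$ w.h.p. Apply Proposition \ref{p:step}(a) to the step of duration $h$ and velocity $0$ from this point, with $V=1$ and $\eta\le\underline R/2$. In view of \eqref{noover}, w.h.p.\ either $\bar Q$ meets $\cS_n$ or $N'\ge Ke^{h\underline R/(4\e)}$. By \eqref{pigeon}, $\bar Q$ meets $\cS_n$ in both cases. This proves (i).

\subsection{The case $\kappa=0$}

Now $K$ may be too small for a union bound, and we use percolation. The statement does not involve $r$, so we may take $r\ge\ell$. Let $t_0>0$, $x_0\in\Omega_0(t_0)$ and $\delta\in(0,1)$. Such points $(t_0,x_0)$ are dense in $\Sigma_0$. It suffices to prove that, w.h.p.,
\begin{equation}\label{goal0}
Z_{t_0}(B(x_0,3\delta))>0\quad\text{and}\quad[t_0,t_0+\delta]\times B(x_0,3\delta)\text{ meets }\cS_n.
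\end{equation}

\noindent\emph{Step 1: the lattice.} Take a path $f$ from $A$ to $(t_0,x_0)$ with $\cL_f\le0$, and let it rest until $T=t_0+\delta$. Lemma \ref{l:slow} gives $\eta\in(0,1)$ and a path $g$ with $g(0)\in A$, $\|g-f\|_\infty\le\delta$ and $\cL_g\le-3\eta$. By (L2), $g$ is Lipschitz. Let $V=1+\|\dot g\|_\infty$. Choose $h$ such that $t_0/h$ is an integer and
\[
\frac{\e\log K}{8C_V}\le h\le\frac{\e\log K}{4C_V}.
\]
Then $h\to0$ and $e^{C_Vh/\e}\le K^{1/4}$.

Let $x_n\to g(0)$ satisfy $Z_0(B(x_n,\ell))\ge K/C_0$, and let $e_1$ be a unit vector. To the site $(i,j)\in\N^2$ we attach the time $(i+j)h$ and the position
\[
g((i+j)h)+x_n-g(0)+\zeta h(i-j)e_1.
\]
Two steps leave each site, towards $(i+1,j)$ and $(i,j+1)$. They share the same set $Q=Q_{ij}$. Fix $\zeta\in(0,1)$ so small that $\zeta T\le\delta$ and that, for large $n$, every step has $\cL(s,x,v)\le-2\eta$. This is possible by Jensen's inequality and the local uniform continuity of $\cL$.

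A site with $(i+j+1)h\le T$ is \emph{closed} if $\bar Q_{ij}$ is overcrowded, or if $\cG^c\cap\{N\ge K^{1/2}\}$ occurs for one of its two steps. All other sites are \emph{open}.

\smallskip\noindent\emph{Step 2: a product bound.} We claim that there is $q_n\to0$ such that
\begin{equation}\label{peierls}
\P(\text{all sites of $S$ are closed})\le q_n^{|S|}\qquad\text{for every finite }S\subset\N^2.
\end{equation}
Sites on the same level are $2\zeta h$ apart, and $\e,\ell\le h$. So $S$ has a subset $S'$, with $|S'|\ge|S|/C$, such that no cell meets two of the sets $\bar Q_{ij}$, $(i,j)\in S'$. If $S$ is closed, at least half of $S'$ is closed for the same one of the two reasons.

Each $\bar Q_{ij}$ meets at most $C(\log K)^{d+1}$ cells. By Lemma \ref{l:dens}, $k$ given sites of $S'$ are all closed for the first reason with probability at most $(C(\log K)^{d+1}e^{-K})^k$. By Proposition \ref{p:step}(a) with $\Lambda=K^{1/4}$ and Lemma \ref{l:rare}, the corresponding bound for the second reason is $(4e^{-K^{1/4}})^k$. Summing over the subsets of $S'$ gives \eqref{peierls}.

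\smallskip\noindent\emph{Step 3: contours.} We use the classical argument of \cite{D84}. The origin is open w.h.p. Suppose that the set of sites reached from it by open oriented paths is finite and nonempty. Take the union of the unit squares centred at these sites. Its outer boundary is a circuit through $(-\frac12,-\frac12)$, of some length $k\ge4$, and there are at most $3^k$ such circuits. Half of its edges face north or east, and the site beyond each of these edges is closed. The circuit thus determines at least $k/4$ closed sites. Since $\sum_{k\ge4}3^kq_n^{k/4}\to0$, w.h.p.\ an infinite open oriented path starts at the origin.

\smallskip\noindent\emph{Step 4: conclusion.} Follow this path. At the origin, $N\ge K^{1/2}$. At each step before time $T$, either $N'\ge Ne^{\eta h/\e}$, or $\bar Q$ meets $\cS_n$ and $N'\ge K^{3/4}$. So $N\ge K^{1/2}$ throughout. At level $t_0/h$ this gives the first part of \eqref{goal0}.

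If no step between $t_0$ and $T$ meets $\cS_n$, the last one ends with $N'\ge e^{\eta(\delta-h)/\e}$. This exceeds $CK\e^{-d}$, because $\e\log K\to0$, and so contradicts \eqref{pigeon}. The second part of \eqref{goal0} follows. \qed

\section{Proof of Theorem \ref{t:valley}}\label{s:valley}

The function $\rho$ is symmetric and satisfies the triangle inequality. Straight paths at unit speed show that it is Lipschitz. It vanishes on $P_i\times P_i$, because $L(x,v)=O(|v|^2)$ for small $v$ and paths may be run slowly. Also $\rho(0,x)\to\infty$ as $|x|\to\infty$, since $L+R_-\ge c|v|$ outside a compact set. As $T_j\le T_j'$, we bound $T_j$ from below and $T_j'$ from above.

\subsection{Lower bound on $T_j$}

For some $c>0$, $u_\kappa=-\infty$ on $[0,c]\times P_j$. By Proposition \ref{p:upper}, $T_j\ge c$ w.h.p. This settles the case $D_j\le\kappa$.

Assume now that $D:=D_j>\kappa$. Let $P$ be the union of the $P_i$ with $D_i<D$, and let $\rho_P=\rho(P,\cdot)$. On every other $P_i$ we have $\rho_P\ge D$. Hence $R<0$ on $\{0<\rho_P<D\}$. At a point of differentiability, $\nabla\rho_P\cdot v\le L(x,v)+R_-(x)$ for all $v$, that is, $H(\nabla\rho_P)\le R_-/p$.

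Fix a small $\delta>0$ and put $D'=(1-\delta)D-\delta$. Let $\varphi$ be a mollification of $(1-\delta)\rho_P$, at uniform distance at most $\delta/2$ from it. The set $\{\delta\le\varphi\le D'\}$ lies in the compact set $\{\delta/2\le\rho_P\le D-\delta/2\}$. By convexity of $H$, if the mollification is fine enough, then
\[
\cH(x,\nabla\varphi)\le-\tfrac\delta2R_-(x)\le-c<0\qquad\text{on }\{\delta\le\varphi\le D'\}.
\]

Let $\sigma$ be the first time at which some individual has $\varphi\ge D'$. Then $\sigma\le T_j$. Let $\sigma'$ be the first time at which the compact set $\{\varphi\le\delta\}$ holds more than $Ke^{\delta/\e}$ individuals. By \eqref{noover}, $\sigma'>e^{D/\e}$ w.h.p.

Put $Y_t=K^{-1}\langle Z_t,e^{\varphi/\e}\rangle$, so that $Y_0\le e^{2\delta/\e}$ for large $n$. Apply \eqref{drift} to $-\varphi$. Before $\sigma\wedge\sigma'$, only the individuals in $\{\varphi\le\delta\}$ can contribute positively, and the drift of $Y$ is at most $C\e^{-1}e^{2\delta/\e}$. Since $KY_\sigma\ge e^{D'/\e}$, optional stopping gives
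\[
\P(\sigma\le t\wedge\sigma')\le(1+Ct/\e)\,Ke^{(2\delta-D')/\e}.
\]
Hence $\e\log T_j\ge D'-\kappa-3\delta$ w.h.p. Let $\delta\to0$.

\subsection{Upper bound on $T_j'$}

Fix $\delta\in(0,\kappa/4)$. Choose points $x_i\in P_i$ with $R(x_i)>0$ and $x_0\in A$. Say that $x_i$ is \emph{settled} at time $t$ if $Z_t(B(x_i,r))\ge Ke^{-\delta/\e}$.

Take a chain realizing $D_j$. Since $\cL_+\le L+R_-$, Lemma \ref{l:poly} provides, for each link $(i,i')$ of the chain, a polygon $f$ from $x_i$ to $x_{i'}$ with $\int(\cL_f)_+\le D_j+\delta$. We may take these polygons on a common interval $[0,T]$, constant on $[T/2,T]$, with $T\min_iR(x_i)\ge4(\kappa+1)$. Let $V\ge1$ bound their speeds, and let $\eta<\min(1,\delta/T,\min_iR(x_i)/2)$.

Cut the polygons into steps of a common small duration $h\le h_0$, with $C_Vh\le\delta$ and $B(x_j,(V+2)h)\subset P_j$. Along one polygon, let $S_k$ be the sum of $h(\cL_++\eta)$ over the first $k$ steps. For $h$ small, $S_k\le D_j+3\delta$ for all $k$.

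\smallskip\noindent\emph{Settled points stay settled.} By Theorem \ref{t:conv}, $x_0$ is settled at time $h$ w.h.p. Consider a step of velocity $0$ from a settled point. If (G1) or (G2) holds, the point is again settled. By Proposition \ref{p:step}(a), $\cG$ fails with probability at most $2\exp(-e^{\delta/\e})$. With \eqref{noover}, we conclude that w.h.p.\ any $x_i$ which is settled at a multiple of $h$ is settled at all later multiples, up to time $e^{(D_j+2\kappa)/\e}$.

\smallskip\noindent\emph{One attempt.} Suppose that $x_i$ is settled at time $t\in h\N$, and follow the polygon of the link $(i,i')$ during $[t,t+T]$. If (G1) or (G2) holds at each of the first $k$ steps, the population then carried is at least $Ke^{-(\delta+S_k)/\e}$. Being a positive integer, it is also at least $1$. In the final rest, each step multiplies it by at least $e^{hR(x_{i'})/(2\e)}$ or leaves it above $Ke^{-\delta/\e}$. By the choice of $T$, $x_{i'}$ is settled at time $t+T$ if all steps satisfy (G1) or (G2).

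While $S_k\le\kappa-3\delta$, Proposition \ref{p:step}(a) shows that the next step realizes $\cG$ with conditional probability at least $1/2$. For the later steps, Proposition \ref{p:step}(b) gives the lower bound $e^{-(S_{k+1}-S_k)/\e}$. So, given $\cF_t$, with probability at least
\[
2^{-T/h}\exp\big(-((D_j-\kappa)_++6\delta)/\e\big),
\]
either one of the steps is overcrowded or $x_{i'}$ is settled at time $t+T$.

\smallskip\noindent\emph{Conclusion.} Repeat the attempt on successive intervals of length $T$, link after link. By \eqref{noover}, w.h.p.\ $x_j$ is settled before time $\exp(((D_j-\kappa)_++7\delta)/\e)$. From then on, w.h.p., each of a bounded number of steps at rest either meets $\cS_n$ or multiplies the population by at least $e^{hR(x_j)/(2\e)}$. By \eqref{pigeon}, $\cS_n$ is met within a bounded time, at a point of $B(x_j,(V+1)h)$. At that time $Z_t(P_j)\ge\theta K$. Let $\delta\to0$. \qed

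\section{Proof of Theorem \ref{t:mrt}}\label{s:mrt}

The Lagrangian associated with $\cH^\Delta$ has the form $\cL^\Delta=L^\Delta(v)-R^\Delta(t,x)$, where $R^\Delta=\log(1+\mathsf r\Delta t)/\Delta t$. Both $\cL^\Delta$ and $v^2/2-\mathsf r$ satisfy (L1)--(L3), with growth rates bounded below by a positive constant. Every $\kappa>0$ is therefore regular for both.

\smallskip\noindent\emph{Step 1: upper bound.} Let $Y$ be as in Section \ref{s:upper}, and let $t$ be a generation time. Ignoring the truncation,
\[
\E(Y_{t+\e\Delta t}\mid\cF_t)\le\frac1K\int(1+\mathsf r(t,x)\Delta t)\int e^{-\varphi(t+\e\Delta t,\,x+\e y)/\e}\mu(dy)\,Z_t(dx).
\]
This gives \eqref{lip} and \eqref{tail}, as well as the bound in \eqref{tail} for the expectation. At most $K$ particles per site survive the truncation, and a bounded interval contains $O(1/\e)$ sites. So $\E\langle Z_t,1\rangle\le CK/\e$ for $t\le T$, and \eqref{mass} follows by a union bound over generations.

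For a test function as in Step 3 of Section \ref{s:upper}, the integrand above equals
\[
e^{-\varphi/\e}\exp\big(\Delta t(-\partial_t\varphi+\cH^\Delta(t,x,\nabla\varphi)+o(1))\big).
\]
This replaces \eqref{drift}, and the proof of Proposition \ref{p:upper} applies.

\smallskip\noindent\emph{Step 2: lower bound.} We first check \eqref{tube} for the branching random walk without truncation, with $g=\cL^\Delta(\tau,y,v)+\eta$. Let $\Phi_{\mathsf r}$ be the generating function of $\nu_{\mathsf r}$. The laws involved are dominated by $\nu_{\sup\mathsf r}$, hence uniformly integrable. So for each $\iota>0$ there is $q_0\in(0,\iota)$ with
\[
\Phi_{\mathsf r}(1-q)\le\exp(-(1-\iota)(1+\mathsf r\Delta t)q)\qquad(0\le q\le q_0).
\]
Define $w$ by \eqref{w}, with prefactor $q_0$, and with $\alpha$ such that the law proportional to $e^{\alpha y}\mu(dy)$ has mean $v\Delta t$. Lemma \ref{l:bump}, applied to this law after centring, gives
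\[
q:=\int\big(1-e^{-w_{t+\e\Delta t}(x+\e y)}\big)\mu(dy)\ge(1-\iota)^2e^{\Delta t(g-L^\Delta(v))}w_t(x).
\]
For $\iota$ and $h_0$ small, it follows that $\Phi_{\mathsf r(t,x)}(1-q)\le e^{-w_t(x)}$. Thus $e^{-\langle Z_t,w_t\rangle}$ is a supermartingale for the untruncated walk, and \eqref{tube} follows as before.

Now consider a step between generation times, of duration $h$ bounded away from $0$. One half of the interval $B(x,r)$ holds at least $N/2$ particles. Mark
\[
\min\{\lceil N/2\rceil,\lfloor Ke^{-(1+\sup\mathsf r)h/\e}\rfloor\}
\]
of them. Let marks be inherited, and give priority to marked particles in the truncation. This does not change the law of $Z$. The marked particles form an untruncated branching random walk until their number exceeds $K$. The size of that walk is nondecreasing, so by Markov's inequality this happens during the step with probability at most $e^{-h/\e}$.

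Apply \eqref{tube} to the marked particles. For a suitable $C_V$, if $N\wedge K\ge\e^{-1}e^{C_Vh/\e}$, then
\[
N'\ge\min\{Ne^{-h(\cL^\Delta(s,x,v)+2\eta)/\e},\ Ke^{-C_Vh/\e}\}
\]
outside an event of conditional probability at most $e^{-1/\e}+e^{-h/\e}$. This is all that Section \ref{s:lower} uses to reach \eqref{point}, once its times are rounded to generation times. A union bound over generations and over $\e\Z$ then gives the uniform lower bound. The convergence of $U_n\vee(-\kappa)$ follows, and that of the support is obtained as in Section \ref{s:front}.

\smallskip\noindent\emph{Step 3: removing the discretization.} From now on $\cL=v^2/2-\mathsf r$. Rounding moves a jump by at most $\Delta x/2$. So $|\cH^\Delta-\cH|\le\delta(1+|\alpha|)$, where $\delta=C(\Delta t+\Delta x/\Delta t)$. For $\delta\le1$ this gives $|\cL^\Delta-\cL|\le2\delta(1+|v|)$. A path on $[0,t]$ which is $\kappa$-admissible for either Lagrangian satisfies $\int(1+|\dot f|)\le C$. Therefore
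\[
u_{\kappa-C\delta}-C\delta\le u_\kappa^\Delta\le u_{\kappa+C\delta}+C\delta.
\]
As $\delta\to0$, the left side tends to $u_\kappa^-$, and the right side tends to $u_\kappa$ by Lemma \ref{l:comp}. Since $\kappa$ is regular, $u_\kappa^\Delta\vee(-\kappa)\to u_\kappa^-\vee(-\kappa)$ for $t>0$.

\smallskip\noindent\emph{Step 4: $v^\kappa=-u_\kappa^-$.} Write $f(s)=z(t-s)$ in \eqref{conj}. If $f$ is strictly admissible, then $\int_{s'}^s\cL_f\le-F_s(f)<\kappa$ for all $s'\le s$. So $z$ meets the constraint for every $\tau$, at a cost of at most $-F_t(f)$. Hence $v^\kappa\le-u_\kappa^-$.

For the converse, note that $\Sigma_\kappa=\{u_\kappa^-=0\}$ by regularity. This set is closed and contains $(0,0)$. Let $\tau(z)$ be the first $s\le t$ with $(t-s,z(s))\in\Sigma_\kappa$, or $t$ if there is none. It is a stopping time. Let $z$ meet the constraints for this $\tau$, and put $s_0=t-\tau(z)$.

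On $[0,s_0]$, replace $f$ by a strictly admissible path with the same endpoint and with $F_{s_0}\ge-\delta$. Take $\delta$ so small that $\delta+\int_{s_0}^s\cL_f<\kappa$ on $[s_0,t]$. As long as the new path is strictly admissible, $F_s<0$ for $s>s_0$, since otherwise $(s,f(s))\in\Sigma_\kappa$. By the equality case in \eqref{Fineq}, $F_s=F_{s_0}-\int_{s_0}^s\cL_f$ during that time. So $F$ never reaches $-\kappa$, and $-u_\kappa^-(t,x)\le\delta+\int_{s_0}^t\cL_f$. Let $\delta\to0$ and take the infimum over $z$. \qed

\section{From the variational problem to the Hamilton-Jacobi equation}\label{s:hj}

We use three standard facts on viscosity solutions; see \cite{B13} and \cite[Chapters II and V]{BCD}.
\begin{itemize}
\item[(V1)] Let $\cH$ be uniformly continuous on sets where $\alpha$ is bounded. On a strip $[s,t]\times\R^d$, a bounded u.s.c.\ subsolution lies below a bounded Lipschitz supersolution if it does so at time $s$.
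\item[(V2)] The u.s.c.\ envelope of the supremum of a family of subsolutions, uniformly bounded above, is a subsolution.
\item[(V3)] Let $w$ and $k$ be continuous and let $v\in\R^d$. If $\partial_tw+v\cdot\nabla w+k\ge0$ in the viscosity sense in an open set, then $s\mapsto w(s,x+sv)+\int^sk(s',x+s'v)ds'$ is nondecreasing along segments contained in that set.
\end{itemize}

\begin{prop}\label{p:sub}
Let $\kappa\in[0,\infty]$. Let $w$ be u.s.c., with values in $[-\kappa,0]\cup\{-\infty\}$. If $w$ satisfies (S1) and $w(0,\cdot)\le\beta_0$, then $w\le u_\kappa$.
\end{prop}

\begin{proof}
Let $0\le s<t$ and suppose that $w(t,x)$ is finite. We first show that some path $f$ on $[s,t]$ with $f(t)=x$ satisfies
\begin{equation}\label{back}
w(t,x)\le w(s,f(s))-\int_s^t\cL_f.
\end{equation}
The functions $\phi_j(y)=\sup_{y'}\{w(s,y')\vee(-j)-j|y-y'|\}$ are bounded, Lipschitz and nonpositive, and they decrease to $w(s,\cdot)$. Let
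\[
w_j(t',x')=\sup\Big\{\phi_j(f(s))-\int_s^{t'}\cL_f:f(t')=x'\Big\}.
\]
This unconstrained value function is bounded on strips. It is Lipschitz in $x'$, as one sees by translating paths and using (L3), and then in $t'$ by (L2). It is a supersolution by dynamic programming. The function $w\vee(-j-\bar R(t'-s))$ is a bounded subsolution, so (V1) gives $w\le w_j$.

Choose $f_j$ ending at $x$ with $w(t,x)\le\phi_j(f_j(s))-\int_s^t\cL_{f_j}+1/j$. As in Lemma \ref{l:comp}, a subsequence converges to a path $f$. For each $i$, $\limsup_j\phi_j(f_j(s))\le\phi_i(f(s))$. This proves \eqref{back}.

Now let $t/h$ be an integer, and apply \eqref{back} backwards on each interval $[kh,(k+1)h]$. We obtain a path $f$ ending at $(t,x)$ along which the numbers $a_k=w(kh,f(kh))$ are finite. Hence $-\kappa\le a_k\le0$, and
\[
a_k\le\beta_0(f(0))-\int_0^{kh}\cL_f,\qquad a_k\le-\int_{ih}^{kh}\cL_f\quad(i\le k).
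\]
Since $\cL\ge-\bar R$, it follows that $F_{kh}(f)\ge a_k-\bar Rh$. By \eqref{Fineq}, $f$ is $(\kappa+2\bar Rh)$-admissible. Thus $w(t,x)\le u_{\kappa+2\bar Rh}(t,x)+\bar Rh$. Let $h\to0$ and use Lemma \ref{l:comp}. At $t=0$ the claim is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hj}]
\emph{Step 1: $u_\kappa$ and $(u_\kappa^-)^*$ are solutions.} Both are u.s.c., and constant paths give (S3).

Let $f$ be optimal for $u_\kappa(t,x)$. By \eqref{Fineq}, $u_\kappa(t,x)\le u_\kappa(s,f(s))-\int_s^t\cL_f$. If $\varphi$ touches $u_\kappa$ from above at $(t,x)$, then, for $s$ close to $t$,
\[
0\ge\int_s^t(\partial_t\varphi+\nabla\varphi\cdot\dot f+\cL_f)\ge\int_s^t\big(\partial_t\varphi-\cH(\cdot,\cdot,\nabla\varphi)\big),
\]
where the integrals are taken along $f$ and we used that $\cH$ is even. Dividing by $t-s$ and letting $s\uparrow t$ gives (S1) for $u_\kappa$. By (V2), it also holds for $(u_\kappa^-)^*=(\sup_{\kappa'<\kappa}u_{\kappa'})^*$.

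Let $w$ be $u_\kappa$ or $u_\kappa^-$. By Lemma \ref{l:cont}, $w^*\vee(-\kappa)=w\vee(-\kappa)$ for $t>0$, and this function is continuous there. Suppose that $-\kappa<w(t,x)<0$ and fix $v$. Extend a nearly optimal path for $(t-h,x-hv)$ by the segment of velocity $v$. For small $h$, $F$ stays in $(-\kappa,0)$ on this segment, so
\[
w(t,x)\ge w(t-h,x-hv)-h\cL(t,x,v)-o(h).
\]
A test function touching from below thus satisfies $\partial_t\varphi+v\cdot\nabla\varphi+\cL(t,x,v)\ge0$ for all $v$. This gives (S2).

\smallskip\noindent\emph{Step 2: they are extremal.} Let $u$ be a solution. Proposition \ref{p:sub} gives $u\le u_\kappa$.

Let $f$ be a strictly admissible polygon on $[0,t]$, and put $k(s)=u(s,f(s))\vee(-\kappa)-F_s(f)$. This function is continuous on $(0,t]$, and $\liminf_{s\downarrow0}k(s)\ge0$ by (S3). Suppose that it takes a negative value. For a small $\delta<\min_sF_s(f)+\kappa$, let $s_1$ be the first time at which $k=-\delta$. On a short interval $[s_0,s_1]$, $f$ is affine and $-\delta\le k<0$. Hence $-\kappa<u(s,f(s))<0$ there. By (S2) and (V3), $u(s,f(s))+\int^s\cL_f$ is nondecreasing on this interval. By \eqref{Fineq}, $F_s+\int^s\cL_f$ is nonincreasing. So $k(s_0)\le k(s_1)$, which contradicts the definition of $s_1$.

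By Lemma \ref{l:poly}, $u\ge u_\kappa^-$ for $t>0$. The same holds at $t=0$, by (S3) and upper semicontinuity. Since $u$ is u.s.c., $u\ge(u_\kappa^-)^*$.

\smallskip\noindent\emph{Step 3: proof of (i).} Clearly $u_\infty^-=u_\infty$. For each set $O$ in a countable base of the topology of $[0,\infty)\times\R^d$, the function $\kappa\mapsto\sup_Ou_\kappa$ is monotone. Outside a countable set of values of $\kappa$, all these functions are left-continuous. For such $\kappa$, $\sup_Ou_\kappa^-=\sup_Ou_\kappa$ for every $O$, and so $(u_\kappa^-)^*=u_\kappa^*=u_\kappa$.

\smallskip\noindent\emph{Step 4: proof of (ii).} Let $\kappa<\infty$, let $f$ be $\kappa$-admissible on $[0,t]$, and let $\delta\in(0,1)$. Apply Lemma \ref{l:slow}. If $\beta_0(f(0))>-\kappa$, take $y=0$. Otherwise $f(0)$ is not a local maximum of $\beta_0$, and we choose $|y|\le c$ with $\beta_0(f(0)+y)>-\kappa$.

By the second mean value theorem, $\int_{s'}^s\chi\cL_f=\chi(s')\int_{s'}^{s''}\cL_f$ for some $s''\in[s',s]$. As $f$ is admissible,
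\[
\int_{s'}^s\cL_g\le(1-c)\kappa<\kappa,\qquad
\int_0^s\cL_g\le(1-c)\big(\kappa+\beta_0(f(0))\big)<\kappa+\beta_0(g(0)).
\]
Thus $g$ is strictly admissible. Moreover $|g(t)-f(t)|\le\delta$ and $F_t(g)\ge F_t(f)-\delta\|\cL_f\|_{L^1}$. Letting $\delta\to0$ gives $(u_\kappa^-)^*\ge u_\kappa$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:bump}}\label{a:bump}

If $|\xi|\ge1$, then $\psi(\xi)$ and $\nabla\psi(\xi)$ vanish and the claim is clear. Otherwise put $q=1-|\xi|^2>0$ and $\Delta=-2\delta\,\xi\cdot y-\delta^2|y|^2$. Then
\[
\psi(\xi+\delta y)=(q+\Delta)_+^2\ge q^2+2q\Delta+\Delta_+^2.
\]
The integral in the lemma is therefore at least
\[
-Cq\delta^2+\int\Delta_+^2\,d\pi.
\]
If $|\xi|\le1/2$, then $q\ge3/4$, and this is at least $-\iota q^2$ for small $\delta$. If $|\xi|>1/2$, the triangle inequality in $L^2(\pi)$ and the assumptions on $\Pi$ give $\int\Delta_+^2\,d\pi\ge c\delta^2$ for small $\delta$. Since $Cq\delta^2\le\iota q^2+C^2\delta^4/(4\iota)$, the same conclusion holds. \qed

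\end{document}
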